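# How many eigenstates of a non-convex billiard can be approximated by plane waves?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutkin argued that eigenstates of generic non-convex billiards cannot be approximated by plane waves, and conjectured that in a chaotic non-convex billiard the approximable states have density zero. By the Runge property, both statements fail if the coefficients are unrestricted. We study the problem with coefficients that may grow exponentially, at a small rate, with the wavenumber. We bound the density of approximable states by a purely classical quantity. The bound is less than one for every non-convex billiard. It is zero for every ergodic billiard whose boundary is curved somewhere inside its convex hull, which proves the corrected conjecture for this class. In the Sinai and cardioid billiards, almost every eigenstate stays at a fixed distance from all such approximations. The curvature condition cannot be dropped: there is a non-convex Bernoulli billiard in which exactly one third of the eigenstates are approximable.

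## 1 Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain with an orthonormal basis of Dirichlet eigenstates,

$$(\Delta+k_n^2)\varphi_n=0,\qquad \varphi_n|_{\partial\Omega}=0,\qquad k_1\le k_2\le\dots \tag{1}$$

Heller's plane wave decomposition method [2] seeks $\varphi_n$ among the finite sums

$$\psi(x)=\sum_j a_je^{ik_n\theta_j\cdot x},\qquad |\theta_j|=1. \tag{2}$$

Gutkin [1] identified an obstruction in non-convex tables. A straight line can leave $\Omega$ and enter it again. A solution of the Helmholtz equation in the plane carries its amplitude along the whole line, whereas an eigenstate is reflected at the wall.

Suppose that a line of this kind carries a piece of a stable or unstable periodic orbit, and that its other chord is not periodic. For this case the main result of [1] asserts that the $L^2(\Omega)$ error, averaged over an energy window, is at least a constant times $\hbar$ for any choice of approximants. The paper also conjectures that in a fully chaotic non-convex billiard the approximable states have density zero.

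These statements need a correction, because of the following known form of the Lax–Malgrange theorem [3, 4].

**Proposition 1.** *If $\Omega$ is Lipschitz and $\mathbb R^2\setminus\overline\Omega$ is connected, every $\varphi_n$ is an $L^2(\Omega)$ limit of sums (2).*

Indeed, let $f\in L^2(\Omega)$ be orthogonal to all these sums. The outgoing solution of $(\Delta+k_n^2)w=f$ has zero far field. By Rellich's lemma and unique continuation it vanishes outside $\Omega$. Hence $w\in H^2_0(\Omega)$ and $\langle f,\varphi_n\rangle=0$.

The remainders $O(\hbar^\infty)$ in [1] are proportional to the size of $\psi$ outside $\Omega$, and that size is not controlled. The meaningful question is therefore which eigenstates can be approximated with coefficients of moderate size. This is also the numerical question, since very large coefficients cause cancellation.

The quantitative results that we know do not answer it. García-Ferrero, Rüland and Zatoń [5] give upper bounds on the cost of Runge approximation. These are exponential in a power of $k$ in general and polynomial in a convex geometry. Barnett and Betcke [6] relate coefficient growth in the method of fundamental solutions to singularities of the continued solution. Parolin, Huybrechs and Moiola [7] prove that plane wave approximation of high-order circular waves is unstable. Evanescent waves cure that instability, but are not expected to do so on all non-convex sets [8, Remark 2.4].

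The question is also tied to the continuation of eigenstates outside the table, which underlies the strong form of spectral duality [9]. A lower bound for the size of approximants is in particular a lower bound for the size of any continuation.

## 2 Main results

A *billiard* is a bounded domain $\Omega$, equal to the interior of its closure, whose boundary consists of finitely many points and finitely many open $C^\infty$ arcs of finite length. Corners, cusps and holes are allowed. Let $D$ be the convex hull of $\Omega$. For $c>0$ put

$$\eta_n(c)=\inf\Big\{\|\varphi_n-\psi\|_{L^2(\Omega)}:\ (\Delta+k_n^2)\psi=0\text{ in }D,\ \ \frac1{|D|}\int_D|\psi|^2\le e^{2ck_n}\Big\}. \tag{3}$$

The competitors include all sums (2) with $\sum|a_j|\le e^{ck_n}$, whatever the number of terms. They also include evanescent and radial waves of the same size. Define

$$d(\Omega)=\lim_{c\to0}\ \overline{\operatorname{dens}}\,\{n:\eta_n(c)\le c\},$$

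where $\overline{\operatorname{dens}}$ denotes upper density. Any sequence of eigenstates that can be approximated with error $o(1)$ and coefficients $\sum|a_j|\le e^{o(k_n)}$ has upper density at most $d(\Omega)$.

We write $\rho=(x,\xi)$ for phase points, $\Psi_0^t\rho=(x+t\xi,\xi)$ for the free flow, and $\Psi^t$ for the billiard flow. Let $\mu$ be the normalized Liouville measure on $\Omega\times S^1$. A billiard trajectory is *regular* if it has finitely many reflections in finite time, all transversal and on the smooth arcs. Almost every trajectory is regular.

A *move* is a step $\rho\mapsto\Psi_0^t\rho$, or a regular step $\rho\mapsto\Psi^t\rho$, with both ends based in $\Omega$. The time $t$ can have either sign, and a free move can pass through the exterior. A *path* is a finite sequence of moves, and its duration is the sum of their times. Set

$$\nu(\rho)=\sup_{T}\ \#\{\text{endpoints of paths of duration }T\text{ starting at }\rho\}\in\{1,2,\dots,\infty\}.$$

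Thus $\nu$ counts the billiard trajectories that free flight links to the given one. In a convex table $\nu=1$.

**Proposition 2.** *For every billiard,*

$$d(\Omega)\le\int\frac{d\mu}{\nu}. \tag{4}$$

The idea is that an approximable state has the same amplitude at $\nu$ different points of phase space. Bessel's inequality leaves room for only a fraction $1/\nu$ of such states.

**Corollary 1.** *For every non-convex billiard there is $c>0$ such that $\eta_n(c)>c$ on a set of lower density at least $c$. If one of these states extends to $D$ as a solution, the extension has root mean square greater than $e^{ck_n}$.*

In particular, the mean of $\eta_n(c)$ over $k_n\le\lambda$ stays above a positive constant as $\lambda\to\infty$. This replaces the bound of order $\hbar$ in [1], although the average is over a longer range. No assumption on periodic orbits or on degeneracies is needed.

The next result proves the corrected conjecture under a curvature condition.

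**Proposition 3.** *Suppose that almost every trajectory is dense in $\Omega\times S^1$, as happens when the flow is ergodic. If $\partial\Omega$ has a smooth point of nonzero curvature in the open set $D$, then $d(\Omega)=0$.*

Hyperbolicity gives a bound that is uniform over almost all states. Consider variations $(\delta x,\delta\xi)$ with both components orthogonal to $\xi$. The billiard is *hyperbolic* if, for almost every $\rho$, one line of such variations decays exponentially under the backward flow and all the others grow exponentially.

The decaying line describes an infinitesimal pencil of rays, the unstable front. Let $F(\rho)$ be its focal point, possibly at infinity. This point is constant along each chord of $\Omega$. We say that *the fronts mismatch* if a set of oriented lines of positive measure carries two chords with different focal points.

**Proposition 4.** *If the billiard is ergodic and hyperbolic and the fronts mismatch, there is $c>0$ such that $\eta_n(c)>c$ for a set of $n$ of density one.*

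**Corollary 2.** *This conclusion holds for an ergodic hyperbolic billiard in each of the following cases:*

*(a) no wall is focusing and some wall is curved, as in the Sinai billiard;*

*(b) the table is non-convex, all walls are focusing, and Wojtkowski's condition (14) holds, as in the cardioid.*

Chaos alone, however, is not enough.

**Proposition 5.** *Let $Q$ be a convex billiard symmetric in both coordinate axes, and let $\Omega$ be $Q$ with one closed quadrant removed. Then $\Omega$ has an eigenbasis in which a sequence of density $1/3$ is approximated with error $o(1)$ by sums (2) with $\sum|a_j|=O(k_n^2)$. If the flow in $\Omega$ is ergodic, then $d(\Omega)=1/3$ and (4) is an equality. There are such tables that are hyperbolic and Bernoulli.*

Section 3 collects the facts about coherent states. Section 4 proves Propositions 2 and 3, Section 5 treats the hyperbolic case, and Section 6 proves Proposition 5. Section 7 discusses extensions and open cases.

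## 3 Coherent states

**Definition.** We consider the states with $k_n\le\lambda$ and put $h=1/\lambda$. Functions on $\Omega$ are extended by zero, and scalar products are linear in the first argument. For a complex symmetric matrix $\sigma$ with $\operatorname{Im}\sigma>0$, let

$$g^\sigma_\rho(y)=(\pi h)^{-1/2}(\det\operatorname{Im}\sigma)^{1/4}\exp\frac ih\Big(\xi\cdot(y-x)+\tfrac12(y-x)\cdot\sigma(y-x)\Big),\qquad g_\rho=g_\rho^{iI}.$$

A *packet at $\rho$* is a unimodular multiple of some $g_\rho^\sigma$. The matrices $\sigma$ always range over compact sets. Write $d_h\rho=(2\pi h)^{-2}d\rho$. For packets $v,v'$ at $\rho,\rho'$, Gaussian integration gives

$$\int_{\mathbb R^4}|\langle g_\rho,f\rangle|^2d_h\rho=\|f\|^2,\qquad |\langle v,v'\rangle|\le Ce^{-\gamma|\rho-\rho'|^2/h}, \tag{5}$$

with $\gamma>0$. If the centre of a packet $v_\rho$ is a bi-Lipschitz function of $\rho\in Z$, the second estimate and Schur's test give

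$$\int_Z|\langle v_\rho,f\rangle|^2d_h\rho\le C\|f\|^2. \tag{6}$$

**Propagation.** Let $U_0(t)=e^{ith\Delta/2}$ be the free evolution. Let $U(t)$ be restriction to $\Omega$ followed by the corresponding Dirichlet evolution. With $\omega_n=hk_n^2/2$,

$$e^{i\omega_nt}\langle U(t)f,\varphi_n\rangle=\langle f,\varphi_n\rangle. \tag{7}$$

The operator $U_0(t)$ maps a packet at $\rho$ exactly to a packet at $\Psi_0^t\rho$. The following lemma is Gutkin's transport argument with the dependence on $\psi$ made explicit.

**Lemma 1.** *Let $v$ be a packet at $\rho$, with $\rho$ and $\Psi^t_0\rho$ based in $\Omega$. If $(\Delta+k_n^2)\psi=0$ in $D$, then*

$$\big|e^{i\omega_nt}\langle U_0(t)v,1_\Omega\psi\rangle-\langle v,1_\Omega\psi\rangle\big|\le Ce^{-c_0/h}\|\psi\|_{L^2(D)}.$$

*The constants $C,c_0>0$ are independent of $n$ and $\psi$, and are uniform on compact sets of such $\rho$.*

*Proof.* Take $\chi\in C_0^\infty(D)$ equal to one near the segment $[x,x+t\xi]$, and put $v_s=U_0(s)v$. Since $\psi$ is orthogonal to $(\Delta+k_n^2)(\chi v_s)$,

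$$\frac d{ds}\,e^{i\omega_ns}\langle\chi v_s,\psi\rangle=-\frac{ih}2e^{i\omega_ns}\langle[\Delta,\chi]v_s,\psi\rangle .$$

The function $[\Delta,\chi]v_s$ is exponentially small for $s$ between $0$ and $t$. At both endpoints, $(\chi-1_\Omega)v_s$ is exponentially small as well. ∎

**Lemma 2.** *Let $\rho\mapsto\Psi^t\rho$ be a billiard move and $v$ a packet at $\rho$. Then $U(t)v=v'+O(h^{1/4})$ in $L^2$, where $v'$ is a packet at $\Psi^t\rho$. The estimate is locally uniform in $(\rho,\sigma)$, and the matrix of $v'$ depends continuously on these data. If there is no reflection, one can take $v'=U_0(t)v$.*

This is the usual reflection of Gaussian beams [10]. A proof is given in the Appendix.

**Spectral averages.** Put $V=\Omega\times\{0<|\xi|<1\}$. Let $\Pi$ be the projection on the states with $k_n\le\lambda$, and let $N$ be their number. Weyl's law states that $N\sim(2\pi h)^{-2}|V|$.

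For $x\in\Omega$ and a cutoff $\chi\in C_0^\infty(\Omega)$ equal to one near $x$, we have $(h^2\Delta+|\xi|^2)\chi g_\rho=O(h^{1/2})$. By the spectral theorem for the Dirichlet Laplacian,

$$f(h\sqrt{-\Delta})g_\rho=f(|\xi|)g_\rho+o(1) \tag{8}$$

for every bounded $f$ continuous at $|\xi|$. In particular $\Pi g_\rho=g_\rho+o(1)$ on $V$. Since $\int\|\Pi g_\rho\|^2d_h\rho=N$, it follows that

$$\int_{\mathbb R^4\setminus V}\|\Pi g_\rho\|^2d_h\rho=o(N). \tag{9}$$

**Lemma 3.** *For any uniformly bounded family of operators $X=X_h$,*

$$\limsup_{h\to0}\frac1N\sum_{k_n\le\lambda}\|X\varphi_n\|^2\le\frac1{|V|}\int_V\limsup_{h\to0}\|Xg_\rho\|^2\,d\rho .$$

*Proof.* By (5), the sum equals $\int\|X\Pi g_\rho\|^2d_h\rho$. Apply (9), (8) and Fatou's lemma. ∎

## 4 Approximation of eigenstates (general case)

### 4.1 The bound on the density

A finite family of paths with distinct endpoints persists, with the same times, when the starting point is moved slightly. Hence $\nu$ is lower semicontinuous. It does not depend on the speed $|\xi|$. It is also invariant under moves, since a move can be prefixed to any path.

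*Proof of Proposition 2.* Fix an integer $m$ and $\varepsilon>0$, and put $\nu_m=\min(\nu,m)$. By inner regularity of Lebesgue measure, there are finitely many disjoint compact sets $Z_i\subset V$ with these properties:

- Their union $Z$ satisfies $|V\setminus Z|\le\varepsilon|V|$.
- On $Z_i$ the function $\nu_m$ has a constant value $m_i$.
- From every $\rho\in Z_i$ there start $m_i$ paths with distinct endpoints and a common duration $T_i$. Their sequences of moves and times are independent of $\rho$.

Every intermediate point of these paths is an injective local diffeomorphism of $\rho$, and so is bi-Lipschitz on $Z_i$. Choose $c$ smaller than all the constants $c_0$ that Lemma 1 assigns to the free moves involved.

Let $\mathcal A=\{n:k_n\le\lambda,\ \eta_n(c)\le c\}$. For $n\in\mathcal A$, choose a competitor $\psi_n$ in (3) such that $e_n=\varphi_n-1_\Omega\psi_n$ has norm at most $2c$. For families of functions $f_n(\rho)$, use the norm

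$$[f]^2=\frac1N\sum_{n\in\mathcal A}\int_Z|f_n(\rho)|^2d_h\rho .$$

Applying (5) to each $\varphi_n$, and then (9), gives

$$\frac{\#\mathcal A}N\le\big[\langle g_\rho,\varphi_n\rangle\big]^2+\varepsilon+o(1). \tag{10}$$

Now transport $g_\rho$ along one of the paths. A free move replaces the current packet $v$ by $v'=U_0(t)v$. A billiard move replaces it by the packet $v'$ of Lemma 2. In each case consider the defect

$$r_n(\rho)=e^{i\omega_nt}\langle v',\varphi_n\rangle-\langle v,\varphi_n\rangle .$$

For a billiard move, (7) gives $|r_n|=|\langle v'-U(t)v,\varphi_n\rangle|$. Bessel's inequality then gives $\sum_n|r_n|^2=O(h^{1/2})$, so $[r]=o(1)$.

For a free move, Lemma 1 gives

$$r_n=e^{i\omega_nt}\langle v',e_n\rangle-\langle v,e_n\rangle+O(e^{-(c_0-c)/h}).$$

By (6), $[r]\le Cc+o(1)$. The constant $C$ depends on the paths but not on $c$.

Let $v_1,\dots,v_{m_i}$ be the final packets, and let $\bar v_\rho$ be their arithmetic mean. Adding the defects along each path and averaging over the paths, we get

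$$\big[\langle g_\rho,\varphi_n\rangle-e^{i\omega_nT_i}\langle\bar v_\rho,\varphi_n\rangle\big]\le Cc+o(1).$$

It is essential here that the phase $e^{i\omega_nT_i}$ is common to all the paths. The final packets have distinct centres, so (5) gives $\|\bar v_\rho\|^2\to1/m_i$. By Bessel's inequality,

$$\big[\langle\bar v_\rho,\varphi_n\rangle\big]^2\le\frac1N\int_Z\|\bar v_\rho\|^2d_h\rho\le\int\frac{d\mu}{\nu_m}+o(1).$$

Inserting these estimates into (10), we obtain

$$\limsup_{h\to0}\frac{\#\mathcal A}N\le\bigg(\Big(\int\frac{d\mu}{\nu_m}\Big)^{1/2}+Cc\bigg)^2+\varepsilon .$$

Let $c\to0$, then $\varepsilon\to0$, and then $m\to\infty$. ∎

### 4.2 Counting linked trajectories

*Proof of Corollary 1.* If $\Omega$ is non-convex, so is $\overline\Omega$. Hence there is a nonempty open set of pairs $x,y\in\Omega$ whose segment leaves $\overline\Omega$.

Start at $x$ with unit velocity towards $y$. At time $|x-y|$ the free motion arrives at $y$. The billiard motion, if regular, has followed a broken line of the same length and arrives elsewhere. So $\nu\ge2$ on a set of positive measure, and (4) gives $d(\Omega)<1$.

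The assertion about extensions follows because an extension of root mean square at most $e^{ck_n}$ would give $\eta_n(c)=0$. ∎

*Proof of Proposition 3.* We first show that a mirror reflection can be realized in zero time. Let the line of $\rho=(x,\theta)$ meet a smooth arc transversally at $p=x+t\theta$. Let $R$ be the reflection in the tangent line at $p$, and suppose that $x$ and $Rx$ both lie in $\Omega$.

Take $\tau$ small, positive if $\theta$ points out of $\Omega$ at $p$ and negative otherwise. Then

$$R\rho=\Psi_0^{-t-\tau}\,\Psi^{2\tau}\,\Psi_0^{t-\tau}\rho. \tag{11}$$

All three factors are moves, and their total duration is zero.

Let $p_*\in D$ be a boundary point of nonzero curvature. Its tangent line contains a point $x_*\in\Omega$. Otherwise the connected set $\Omega$, and with it $D$, would lie on one side of that line.

Fix $m$. On the convex side of the arc, which may be either the interior or the exterior of the table, take a nearly grazing billiard trajectory with successive vertices $p_0,\dots,p_{m+1}$ close to $p_*$. Let $\ell_j$ be the oriented line from $p_j$ to $p_{j+1}$. The reflection $R_j$ in the tangent at $p_j$ maps $\ell_{j-1}$ to $\ell_j$.

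Let $\rho_0$ be the unit phase point on $\ell_0$ nearest to $x_*$, and put $\rho_j=R_j\rho_{j-1}$ for $1\le j\le m$. As the grazing angle tends to zero with $m$ fixed, all the $R_j$ converge to a reflection fixing $x_*$. For a small angle, therefore, every $\rho_j$ is based in $\Omega$.

The directions of the $\ell_j$ turn strictly monotonically through a small total angle, so the $\rho_j$ are distinct. By (11), $\nu(\rho_0)\ge m+1$.

The set $\{\nu>m\}$ is thus nonempty, open and invariant. Almost every trajectory enters it, so it has full measure. Since $m$ is arbitrary, $\nu=\infty$ almost everywhere, and (4) gives $d(\Omega)=0$. ∎

## 5 Approximation of eigenstates (hyperbolic case)

### 5.1 A uniform lower bound

We use the time averaging argument of quantum ergodicity [11]. The role of mismatch is analogous to that of the asymmetry condition of Toth and Zelditch [12].

*Proof of Proposition 4.* By Fubini's theorem, there are $u>0$ and a compact set $Z_1\subset\Omega\times S^1$ of measure $m=\mu(Z_1)>0$ on which $\Psi_0^u\rho$ is based in $\Omega$ and $F(\Psi_0^u\rho)\ne F(\rho)$. For $r_0<1$ close to one, the same holds on

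$$Z=\{(x,r\theta):(x,\theta)\in Z_1,\ r_0\le r\le1\}.$$

Define the contractions

$$A_0=\int_Z|g_\rho\rangle\langle g_\rho|\,d_h\rho,\qquad A_1=U(-u)U_0(u)A_0 .$$

By (7),

$$\langle(A_1-A_0)\varphi_n,\varphi_n\rangle=\int_Z\langle\varphi_n,g_\rho\rangle\Big(e^{i\omega_nu}\langle U_0(u)g_\rho,\varphi_n\rangle-\langle g_\rho,\varphi_n\rangle\Big)d_h\rho .$$

Take $c<c_0$ and any competitor $\psi$ in (3). By Lemma 1, we may replace $\varphi_n$ in the bracket by $\varphi_n-1_\Omega\psi$, with an exponentially small error. The Cauchy–Schwarz inequality and (5) then give, uniformly for $k_n\le\lambda$,

$$2\eta_n(c)\ge\langle A_0\varphi_n,\varphi_n\rangle-|\langle A_1\varphi_n,\varphi_n\rangle|-o(1). \tag{12}$$

We show that for almost all states with $r_0\lambda\le k_n\le\lambda$, the first term tends to $m$ and the second to zero. The diagonal matrix elements of $A_j$ equal those of

$$A_j^R=\frac1R\int_0^RU(-T)A_jU(T)\,dT .$$

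If $v$ is a packet at a Lebesgue point $\rho$ of $1_Z$, then (5) implies $A_0v=1_Z(\rho)v+o(1)$.

**The first term.** By Lemma 2, for almost every $\rho\in V$,

$$A_0^Rg_\rho=\Big(\frac1R\int_0^R1_Z(\Psi^T\rho)\,dT\Big)g_\rho+o(1).$$

By ergodicity, the coefficient tends in $L^2(V)$ to $m\,1_{[r_0,1]}(|\xi|)$ as $R\to\infty$. Apply Lemma 3 and (8) to $X=A_0^R-m\,1_{[r_0,1]}(h\sqrt{-\Delta})$, and then let $R\to\infty$. This gives

$$\sum_{r_0\lambda\le k_n\le\lambda}|\langle A_0\varphi_n,\varphi_n\rangle-m|^2=o(N).$$

**The second term.** Let $E_T$ be the set of $\rho\in Z$ for which $\Psi^T\rho\in Z$ and

$$\Psi_0^u\Psi^T\rho=\Psi^T\Psi_0^u\rho, \tag{13}$$

with both billiard moves regular. We claim that $|E_T|\to0$ as $|T|\to\infty$. Since $\Psi^TE_T=E_{-T}$, it suffices to consider an arbitrary sequence $T_j\to-\infty$.

Two smooth maps that agree on a set have equal derivatives at almost every point of it. So at almost every $\rho$ belonging to infinitely many $E_{T_j}$, we may differentiate (13) for all those $j$. Apply the resulting identity to an unstable vector $w$:

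$$D\Psi^{T_j}(D\Psi_0^uw)=D\Psi_0^u(D\Psi^{T_j}w)\longrightarrow0 .$$

Thus $D\Psi_0^uw$ is unstable at $\Psi_0^u\rho$. Free flight does not change the focal point of a pencil, so $F(\Psi_0^u\rho)=F(\rho)$. This contradicts $\rho\in Z$. Hence $\limsup_jE_{T_j}$ is a null set, which proves the claim.

Let $v_T$ be the packet approximating $U(T)g_\rho$. For almost every $(\rho,T,T')$, the scalar product of $U(-T)A_1U(T)g_\rho$ and $U(-T')A_1U(T')g_\rho$ equals

$$1_Z(\Psi^T\rho)\,1_Z(\Psi^{T'}\rho)\,\langle U_0(u)v_T,\ U(T-T')U_0(u)v_{T'}\rangle+o(1).$$

By Lemma 2 and (5), this tends to zero unless $\Psi^{T'}\rho\in E_{T-T'}$. Lemma 3 and the invariance of Liouville measure give

$$\limsup_{h\to0}\frac1N\sum_{k_n\le\lambda}|\langle A_1\varphi_n,\varphi_n\rangle|^2\le\frac1{R^2|V|}\int_0^R\!\!\int_0^R|E_{T-T'}|\,dT\,dT'.$$

The right side tends to zero as $R\to\infty$.

By (12), we now have $\eta_n(c)>m/3$ for all but $o(\lambda^2)$ states with $r_0\lambda\le k_n\le\lambda$. Summing over geometrically decreasing windows shows that the exceptional set has density zero. Taking also $c\le m/3$ completes the proof. ∎

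### 5.2 Dispersing and focusing walls

*Proof of Corollary 2.* At a reflection, let $\kappa$ be the absolute curvature of the wall and $\phi$ the angle with the normal. We use the standard description of unstable fronts [13, 14].

(a) Without focusing walls, unstable fronts are flat or divergent. The focal point therefore lies behind the start of the chord, or at infinity. After reflection at a dispersing wall, the curvature of the front is at least $2\kappa/\cos\phi$. The focal point then lies at most $\cos\phi/(2\kappa)$ behind the wall.

Take a nearly tangent line that leaves $\Omega$ and re-enters it through a curved arc. The exterior gap has length $(2+o(1))\cos\phi/\kappa$. The focal point of the second chord lies inside this gap, and that of the first does not. These lines form a nonempty open set, so the fronts mismatch.

(b) Wojtkowski's condition requires that every chord, with endpoints labelled $0$ and $1$, has length

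$$L\ge d_0+d_1,\qquad d_i=\cos\phi_i/\kappa_i. \tag{14}$$

The unstable front then focuses at a distance between $d_0/2$ and $d_0$ from the start of the chord [14], and hence on the chord itself. Two chords separated by an exterior gap have different focal points. In a non-convex table, lines carrying such chords have positive measure. ∎

The Sinai billiard is ergodic and hyperbolic [15]. The cardioid satisfies (14) and is hyperbolic [14] and ergodic [16].

## 6 A chaotic billiard with approximable eigenstates

We first show that almost all states of a convex table can be approximated with polynomial coefficients.

**Lemma 4.** *In a convex billiard $Q$, a sequence of eigenstates of density one is approximated with error $o(1)$ by sums (2) with $\sum|a_j|\le k_n^2$.*

*Proof.* We use the notation of Section 3 for the table $Q$. For $b\in C_0^\infty(V)$, define the pseudodifferential operator $B$ by

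$$\widehat{Bf}(\zeta)=\int e^{-ix\cdot\zeta}b(x,h\zeta)f(x)\,dx.$$

It is uniformly bounded, and $Bv=b(\rho)v+o(1)$ for a packet $v$ at $\rho$. Put

$$\psi_n(y)=\int_{\mathbb R}e^{i\omega_nt}U_0(t)B\varphi_n(y)\,dt=\frac1{2\pi h}\int_{S^1}\widehat{B\varphi_n}(k_n\theta)\,e^{ik_n\theta\cdot y}\,d\theta .$$

The density in the last integral is $O(1/h)$, and it vanishes unless $hk_n$ is bounded below. So $\psi_n$ is a uniform limit on $Q$ of sums (2) with $\sum|a_j|\le Ck_n$.

For $T$ large, the times $|t|>T$ contribute $O(h^\infty)$ on $Q$. This follows by non-stationary phase, because $|\xi|$ is bounded below on the support of $b$. Hence $\varphi_n-\psi_n=X\varphi_n+O(h^\infty)$ on $Q$, where

$$X=1_Q\Big(1-\int_{-T}^TU_0(t)BU(-t)\,dt\Big).$$

Apply the integrand to $g_\rho$. If the trajectory from $\Psi^{-t}\rho$ to $\rho$ has no reflection, the result is $b(\Psi_0^{-t}\rho)g_\rho+o(1)$. If it has a reflection, the free motion from $\Psi^{-t}\rho$ leaves $\overline Q$. By convexity it does not return, so the resulting packet is negligible in $Q$. Therefore, for almost every $\rho\in V$,

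$$\|Xg_\rho\|\to\Big|1-\int b(\Psi_0^t\rho)\,dt\Big|.$$

Choose $b=\beta/(\varepsilon+\int\beta\circ\Psi_0^t\,dt)$ with $0\le\beta\in C_0^\infty(V)$. If $\{\beta>0\}$ fills most of $V$ and $\varepsilon$ is small, the limit above is arbitrarily small in $L^2(V)$. By Lemma 3, the mean square of the best error subject to $\sum|a_j|\le k_n^2$ tends to zero. This implies the assertion. ∎

*Proof of Proposition 5.* Choose an eigenbasis of $Q$ adapted to the two reflections. The states odd in both variables vanish on the axes, so they restrict to orthogonal Dirichlet eigenstates of $\Omega$. Normalize these and complete them to an eigenbasis.

They are the eigenstates of one quarter of $Q$. By Weyl's law they have density $1/4$ in the spectrum of $Q$ and $1/3$ in that of $\Omega$. Lemma 4 approximates all of them except a set of density zero. In particular $d(\Omega)\ge1/3$.

Folding along the axes maps the phase space of $\Omega$ three-to-one onto that of the quarter table. Every move projects to the billiard flow of the quarter, since a free move stays in $Q$. So paths of zero duration partition each three-point fibre into classes.

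The size of a class is invariant under the flow. If the flow is ergodic, this size is constant almost everywhere and hence divides three. It exceeds one by the proof of Corollary 1. Thus $\nu\ge3$ almost everywhere, and (4) gives $d(\Omega)\le\int d\mu/\nu\le1/3$.

Finally, let $Q$ be the square $(-1,1)^2$ with its corners rounded by quarter circles of radius less than $1/2$. Then $\Omega$ is bounded by straight segments and three circular arcs, and the rest of each of the three circles lies inside $\Omega$. Almost every trajectory hits an arc, because almost every trajectory in a square is dense in it. By Bunimovich's theorem [17], a table with these properties is hyperbolic and Bernoulli. ∎

**Remark.** One can also take $Q$ to be the stadium. The flow in the three-quarter stadium is a threefold cover of the flow in the quarter stadium. It is therefore hyperbolic, with at most three ergodic components, and a third of its states are approximable.

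## 7 Discussion and conclusions

Plane waves are complete in a simply connected Lipschitz table whether or not it is convex. Non-convexity instead forces exponentially large coefficients. This affects a positive proportion of the states in every non-convex table, and almost all of them under the hypotheses of Propositions 3 and 4. Adding evanescent waves does not help, since they are among the competitors in (3).

The convexity of $D$ was used in Proposition 2 only to ensure that free moves stay in $D$. The same proof works for any bounded open $D\supset\Omega$, provided that only such free moves are admitted. If the curved point in Proposition 3 lies on a dispersing wall, we can choose $x_*$ arbitrarily close to $p_*$. The proposition then holds for every neighbourhood $D$ of $\overline\Omega$. It therefore also covers expansions in Hankel functions whose sources stay at a fixed distance from the table.

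Several questions remain. By Proposition 3, an ergodic table with $d(\Omega)>0$ has only straight walls inside its convex hull. By Proposition 4, if it is hyperbolic, its unstable fronts match across almost every gap. We have not shown that all such tables arise from a smaller one by reflections, as in Proposition 5. We have not determined the best exponent $c$. Finally, our results bound the size of a continuation to $D$ but do not exclude its existence. They leave open the question in [1] of whether strong spectral duality characterizes integrable billiards.

## Appendix

*Proof of Lemma 2.* If there is no reflection, multiply $U_0(s)v$ by a cutoff in $C_0^\infty(\Omega)$ equal to one near the segment. The product solves the Dirichlet Schrödinger equation up to an exponentially small term, and Duhamel's formula applies. It remains to treat a short time interval $|s|\le\tau$ with a single reflection, at $s=0$ and at the point $p$.

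Let $y(r)$ parametrize the wall by arclength, with $y(0)=p$ and $e=y'(0)$. Let $\xi_\mp$ be the incoming and outgoing velocities. A freely evolving packet centred at $(p,\xi)$ at time zero, with matrix $\sigma$, has the form $h^{-1/2}a(s)e^{iS(s,y)/h}$. On the wall,

$$S(s,y(r))=-\tfrac s2|\xi|^2+r\,\xi\cdot e+\tfrac12(re-s\xi)\cdot\sigma(re-s\xi)+\tfrac{r^2}2\,\xi\cdot y''(0)+O(|(s,r)|^3).$$

Let $v_-$ be the incoming packet, with matrix $\sigma_-$. The linear terms above agree for $\xi_-$ and $\xi_+$. By transversality, the maps $(s,r)\mapsto re-s\xi_\pm$ are invertible, and their determinants have equal moduli. Hence there is a unique symmetric $\sigma_+$ for which the quadratic terms agree too. It satisfies $\operatorname{Im}\sigma_+>0$ and $\det\operatorname{Im}\sigma_+=\det\operatorname{Im}\sigma_-$.

Let $v_+$ be the freely evolving packet with these outgoing data and with $v_+(0,p)=v_-(0,p)$. Put $z=(s,r)$. On the wall, the two amplitudes differ by $O(|z|)$ and the two phases by $O(|z|^3)$. The imaginary part of each phase is at least a positive multiple of $|z|^2$. Therefore $w(z)=(v_--v_+)(s,y(r))$ satisfies

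$$|\partial^\alpha w|\le Ch^{-|\alpha|}e^{-\gamma|z|^2/h},\qquad|\alpha|\le2 .$$

Extend $w$ into the table as $W=w(s,r)\beta(q/h)$. Here $q$ is the distance to the wall, and $\beta$ is a cutoff equal to one near zero. After multiplication by a fixed cutoff near $p$, the function $v_--v_+-W$ satisfies the Dirichlet condition.

At each time, $W$ is concentrated on an area of order $h^{1/2}\cdot h$. Consequently

$$\|(\partial_s-\tfrac{ih}2\Delta)W\|_{L^2(\Omega)}\le Ch^{-1/4}e^{-\gamma s^2/h},$$

and the integral of this bound over $s$ is $O(h^{1/4})$. The terms produced by the fixed cutoff are exponentially small.

Up to exponentially small errors in $\Omega$, the constructed function equals $v_-$ at $s=-\tau$ and $-v_+$ at $s=\tau$. Duhamel's formula gives $U(2\tau)v_-(-\tau)=-v_+(\tau)+O(h^{1/4})$. The construction is locally uniform in the data. Iterating over the reflections, and reversing time when $t<0$, proves the lemma. ∎
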